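# Determination of the $e^+e^-\to J/\psi\,K\bar K$ spectrum from the $e^+e^-\to J/\psi\,\pi\pi$ process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that coupled-channel unitarity and analyticity determine the S-wave $K\bar K$ mass distribution in $e^+e^-\to J/\psi K\bar K$, including its normalization, from the unpolarized $\pi\pi$ mass distribution in $e^+e^-\to J/\psi\pi\pi$. The relation is exact and linear, and its only hadronic input is the $\pi\pi$ inelasticity. It holds with all helicity amplitudes retained, for any number of complex subtraction constants, and for arbitrary crossed-channel terms that are regular near the $K\bar K$ threshold, including $Z_c(3900)$ and $Z_{cs}$ exchange. No Omnès matrix, partial-wave analysis or kaon production data are needed. For binned data we give a closed-form estimator and prove an error bound and its convergence.

## I. Introduction

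The reaction $e^+e^-\to J/\psi\pi^+\pi^-$ has been central to exotic spectroscopy since BESIII and Belle found the $Z_c(3900)$ in it [1,2]. BESIII later established the quantum numbers of this state [3] and extended the measurement to energies between 4.13 and 4.36 GeV [4]. Cross sections and mass spectra are also available for $e^+e^-\to J/\psi K^+K^-$ [5], and a strange partner, the $Z_{cs}(3985)$, has been reported in open-charm channels [6].

On the theory side, the two reactions are linked by $\pi\pi/K\bar K$ rescattering. Danilkin, Molnar and Vanderhaeghen [7] described them together with a Muskhelishvili–Omnès representation and predicted the $K\bar K$ mass distribution. They kept one helicity amplitude, omitted the kaon left-hand cut, made two subtractions, and included the measured $J/\psi K^+K^-$ cross section in the fit. Ermolina, Danilkin and Vanderhaeghen [8,9] added the spin structure and the energy dependence within an isobar model. Chen, Du and Guo [10] included open-charm triangle diagrams and coupled-channel dynamics for the $Z_c$ and $Z_{cs}$. In Refs. [8–10] the $K^+K^-$ spectra are fitted. In all four analyses the link between the final states passes through a parametrization of the production amplitude.

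The aim of this paper is to remove that parametrization. It is not obvious that this can be done. The production amplitudes are complex, so Watson's theorem does not fix their phases, and the $\pi\pi$ spectrum is one real function that sums over all helicities and partial waves. We prove that this function nevertheless fixes the S-wave $K\bar K$ spectrum, Eq. (17). We also give sum rules, Eqs. (20) and (24), that apply the result to finitely many data points.

Several ingredients are known. The linear term of a threshold cusp has long been used to study the channel that opens [11,12]; see Ref. [13] for a review and Ref. [14] for a recent multichannel treatment. Writing production amplitudes as smooth combinations of scattering amplitudes is standard [15]. The closest work is that of Dong, Guo and Zou [16], who used this form to classify line shapes in both channels at leading order near threshold. Our Eq. (10) is a rearrangement of it, derived here in the presence of overlapping cuts. To our knowledge, the exact relation between the two *spectra* and the resulting sum rules are new. The work is analytic, and we perform no fit.

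## II. Kinematics

We follow the conventions of Ref. [7] and fix the $e^+e^-$ energy $q>m_\psi+2m_K$. Let $s$ be the squared mass of the meson pair and $z$ the cosine of its helicity angle. The squared $J/\psi\pi$ masses are

$$
t,u=\tfrac12\left(q^2+m_\psi^2+2m_\pi^2-s\right)\pm\tfrac12\,\sigma_\pi\Phi\,z , \tag{1}
$$

where $\sigma_\alpha=\sqrt{1-4m_\alpha^2/s}$ and $\Phi=\lambda^{1/2}(s,q^2,m_\psi^2)$, with $\lambda$ the Källén function. We write $s_K=4m_K^2$ and $k=\frac12\sqrt{s-s_K}$, so that $k=i|k|$ below threshold. The phase-space matrix $\rho$ is diagonal, with entries $\rho_1=\sigma_\pi/16\pi$ and $\rho_2=\theta(s-s_K)\,\sigma_K/16\pi$.

The observables are the reduced spectra

$$
W_\pi(s)=\frac{3}{2\Phi}\int_{-1}^{1}dz\,w(z)\,\frac{d^2\sigma(J/\psi\pi^+\pi^-)}{ds\,dz},\qquad
W_K(s)=\frac{2}{\Phi}\,\frac{d\sigma_S(J/\psi K^+K^-)}{ds}. \tag{2}
$$

Here $\sigma_S$ is the S-wave cross section, which is the whole kaon cross section in Refs. [7–9]. The weight $w\ge0$ obeys $\int w\,dz=2$ and allows for an angular cut. The ordinary mass distribution has $w=1$.

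Let $H_{\lambda_1\lambda_2}(s,z)$ be the isoscalar $\pi\pi$ helicity amplitudes. For each $\lambda_1=\lambda_2$, let $f=(f_1,f_2)^T$ collect the $\pi\pi$ and $K\bar K$ S-waves. The amplitudes for charged mesons are $H/\sqrt3$ and $f_2/2$. After a common constant is absorbed,

$$
W_\pi=\rho_1\langle H,H\rangle,\qquad W_K=\rho_2\sum_{\lambda_1}|f_2|^2, \tag{3}
$$

with the scalar product

$$
\langle x,y\rangle=\sum_{\lambda_1\lambda_2}\int_{-1}^1\frac{dz}{2}\,w\,x^*_{\lambda_1\lambda_2}\,y_{\lambda_1\lambda_2}. \tag{4}
$$

## III. Dispersive Formalism

We work in a bounded, simply connected domain $U$ of the $s$ plane that is symmetric about the real axis. It meets that axis in an interval $I\subset(4m_\pi^2,\infty)$ containing $s_K$. Its upper and lower halves $U^\pm$ lie on the physical sheet, and subscripts $\pm$ denote boundary values on $I$. For the threshold formula (17), an arbitrarily small $U$ suffices.

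Two-channel unitarity states that

$$
y_+-y_-=2i\,T_-\,\rho\,y_+ \tag{5}
$$

for $y=f$ and for each column of the symmetric scattering matrix $T$, where $T_-=T_+^*$. This is the discontinuity relation of Ref. [7]. It implies

$$
S\equiv1+2i\rho_1T_{11+}=\eta\,e^{2i\delta},\qquad 1-\eta^2=4\rho_1\rho_2|T_{21}|^2 . \tag{6}
$$

Our first assumption concerns the scattering amplitudes.

**(A1)** $T_{11}$ and $T_{21}$ are holomorphic in $U^\pm$ and continuous up to $I$. The amplitude $T_{21}$ has no zero there, boundary values included. Near $k=0$, $S$ is analytic in $k$.

The last condition is the usual effective-range property.

### A. Left-hand cuts

We separate the S-wave rescattering term $r$ from the rest of the amplitude,

$$
H_{\lambda_1\lambda_2}(s,z)=L_{\lambda_1\lambda_2}(s,z)+\delta_{\lambda_1\lambda_2}\,r_+(s),\qquad f_{1\pm}=\ell+r_\pm , \tag{7}
$$

where $\ell$ is the S-wave projection of $L$. The helicity labels of $r$, $\ell$ and $f$ are suppressed. The term $L$ contains all crossed-channel exchanges and the elastic rescattering in higher waves. Our second assumption concerns these production amplitudes.

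**(A2)** For $z$ in the support of $w$, $L$ is jointly continuous and holomorphic in $s\in U$. The functions $r$ and $f_2$ are holomorphic in $U^\pm$, $\ell$ is holomorphic in $U^-$, and all three are continuous up to $I$.

No reality condition or high-energy behavior is imposed, and $f_2$ may have any left-hand singularities outside $U$. Kinematic constraints among helicity amplitudes [17] only restrict this class further, so they need no separate treatment.

A Muskhelishvili–Omnès solution with any subtraction polynomial satisfies (A2) if $U$ avoids the singularities of its left-hand input and of its higher waves. For exchanged states of finite width, these lie off the physical interval. The representation of Ref. [7] is therefore covered, with an analytic elastic D-wave phase. So is its extension to all helicities and to $Z_{cs}$ exchange, and so is an Omnès matrix times a polynomial vector.

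The weight $w$ serves to enlarge $U$. At $q=4.23$ GeV and $s=s_K$, Eq. (1) gives $\sqrt t=3.90$ GeV for $z=1$, so the $Z_c$ band reaches the edge of the Dalitz plot near the kaon threshold. For $|z|\le\frac12$ one has instead $\sqrt t,\sqrt u<3.78$ GeV. The projection $\ell$ retains a nearby endpoint singularity at $t(s,1)=m_Z^2-im_Z\Gamma_Z$. Since $t(s,1)$ decreases with $s$ there, this point lies in the upper half plane, where (A2) places no condition on $\ell$.

### B. Elimination of the Omnès matrix

For each helicity, define in $U^\pm$

$$
g=f_2/T_{21},\qquad \beta=r-g\,T_{11}.
$$

Fix $s\in I$ and form $y_\pm=f_\pm-g_+\,(T_{11\pm},T_{21\pm})^T$, using the same number $g_+$ on both sides of the cut. By linearity $y$ obeys Eq. (5), and $y_+=(\ell+\beta_+,0)^T$. The two components of Eq. (5) read

$$
\begin{aligned}
\beta_+-\beta_-+(g_+-g_-)\,T_{11-}&=2i\rho_1(\ell+\beta_+)\,T_{11-},\\
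(g_+-g_-)\,T_{21-}&=2i\rho_1(\ell+\beta_+)\,T_{21-}.
\end{aligned}\tag{8}
$$

Both $\rho_2$ and $T_{22}$ have dropped out. Since $T_{21-}\neq0$, we find on either side of the kaon threshold

$$
g_+-g_-=2i\rho_1(\ell+\beta_+),\qquad \beta_+=\beta_- . \tag{9}
$$

By Morera's theorem, $\beta$ is holomorphic in all of $U$. So is the function $\hat g$ that equals $g$ in $U^+$ and $g+2i\rho_1(\ell+\beta)$ in $U^-$. The physical amplitudes are thus

$$
H_{\lambda_1\lambda_2}=L_{\lambda_1\lambda_2}+\delta_{\lambda_1\lambda_2}\left(\beta+\hat g\,T_{11+}\right),\qquad f_{2+}=\hat g\,T_{21+}. \tag{10}
$$

With Eq. (6) this becomes $\sqrt{\rho_1}\,H=a+b\,S$, where

$$
b_{\lambda_1\lambda_2}=\frac{\delta_{\lambda_1\lambda_2}\,\hat g}{2i\sqrt{\rho_1}},\qquad
a_{\lambda_1\lambda_2}=\sqrt{\rho_1}\left(L_{\lambda_1\lambda_2}+\delta_{\lambda_1\lambda_2}\beta\right)-b_{\lambda_1\lambda_2}
$$

are holomorphic in $U$. For real $s$ we set

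$$
X=\langle a,a\rangle+\langle b,b\rangle,\qquad Y=2\langle a,b\rangle,\qquad Z=\langle b,b\rangle . \tag{11}
$$

These functions extend holomorphically to $U$ when the first argument of each scalar product is evaluated at $s^*$. In particular, they do not contain the $f_0(980)$ pole. Inserting Eq. (10) into Eq. (3) gives a simultaneous description of both spectra,

$$
\boxed{\;W_\pi=X+\mathrm{Re}(YS)-(1-\eta^2)\,Z,\qquad W_K=(1-\eta^2)\,Z\;} \tag{12}
$$

The Cauchy–Schwarz inequality adds the conditions

$$
0\le Z\le X,\qquad |Y|^2\le4Z(X-Z). \tag{13}
$$

### C. Threshold singularity

It remains to extract $Z$ from $W_\pi$ without knowing $X$ or $Y$. By (A1), $S=S_e+ikS_o$, where $S_e$ and $S_o$ are analytic in $s$ at $s_K$. Equation (12) then gives, near threshold,

$$
W_\pi(s)=\begin{cases}A_>(s)+|k|\,B_>(s), & s>s_K,\\[2pt] A_<(s)+|k|\,B_<(s), & s<s_K,\end{cases} \tag{14}
$$

with four functions analytic at $s_K$. The spectrum fixes them uniquely, because the two terms in each line are the even and odd parts of a convergent series in $|k|$.

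Write $W_\pi=X-Z+\mathrm{Re}(YS)+Z|S|^2$. The terms before the last contribute the same function, $X-Z+\mathrm{Re}(YS_e)$, to $A_>$ and to $A_<$. For the last term we need

$$
|S|^2=\begin{cases}|S_e|^2+k^2|S_o|^2-2|k|\,\mathrm{Im}(S_e^*S_o), & s>s_K,\\[2pt] |S_e|^2-k^2|S_o|^2-2|k|\,\mathrm{Re}(S_e^*S_o), & s<s_K.\end{cases}
$$

Hence

$$
A_>-A_<=2k^2|S_o|^2\,Z . \tag{15}
$$

Below threshold $|S|=1$, so $|S_e|^2-k^2|S_o|^2=1$ and $\mathrm{Re}(S_e^*S_o)=0$. These identities are real-analytic in $s$ and therefore persist above threshold. There they give $S^*(S_e-ikS_o)=1$. It follows that $2ikS_o=S-1/S^*$, and so

$$
4k^2|S_o|^2=\frac{(1-\eta^2)^2}{\eta^2},\qquad s>s_K . \tag{16}
$$

This subsection has not used Eq. (13). Its results thus hold for arbitrary real linear combinations of spectra.

## IV. Results and Discussion

Combining Eqs. (12), (15) and (16), we obtain the main result:

$$
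\boxed{\;W_K(s)=\frac{2\eta^2(s)}{1-\eta^2(s)}\,\big[A_>(s)-A_<(s)\big]\;} \tag{17}
$$

It holds on an interval above $s_K$. There it fixes $Z$, and the identity theorem then fixes $Z$ and $W_K$ on all of $I$.

*Under Eq. (5), (A1) and (A2), the $\pi\pi$ spectrum on any open interval containing $s_K$, together with $\eta$, determines the S-wave $K\bar K$ spectrum throughout $I$.*

An incoherent background that is analytic at $s_K$ cancels in Eq. (17). The same proof applies when the sum in Eq. (4) is restricted to chosen helicities, so the relation also holds for each polarization.

At threshold, Eq. (6) gives $1-\eta^2=c_0k+O(k^2)$ with $c_0>0$. Therefore

$$
\lim_{k\to0}\frac{W_K}{k}=\frac{8}{c_0}\,\big[A_>'(s_K)-A_<'(s_K)\big]. \tag{18}
$$

The familiar cusp terms $B_\gtrless$ measure interferences, which can cancel between helicities. The kaon yield appears one order higher, as a sum of squares.

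As a check, take a Flatté form with denominator $F=x-i\gamma_1-i\gamma_2k$ and real constants $x$ and $\gamma_{1,2}>0$. Then

$$
W_\pi=\frac{\gamma_1}{|F|^2},\qquad W_K=\frac{\gamma_2k}{|F|^2},\qquad 1-\eta^2=\frac{4\gamma_1\gamma_2k}{|F|^2}.
$$

Expanding on both sides of threshold gives $A_>-A_<=2\gamma_1\gamma_2^2k^2/(x^2+\gamma_1^2)^2+O(k^4)$. Equation (17) returns the correct leading term, $W_K=\gamma_2k/(x^2+\gamma_1^2)$.

Data on both sides of the threshold are necessary. Shifting $(X,Y,Z)$ by $\epsilon\,(0,0,1)$ leaves $W_\pi$ unchanged below threshold. Shifting by $\epsilon\,(2,-2S_e^*,1)$ leaves it unchanged above threshold, where $2S_e^*S=1+\eta^2$. Both shifts change $W_K$.

If the inequalities (13) are strict and $\epsilon$ is small, the shifted functions come from admissible amplitudes near $s_K$. In an orthonormal basis of the two independent S-wave helicity amplitudes, choose

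$$
b=\big(\sqrt Z,\,0\big),\qquad a=\Big(\frac{Y^*}{2\sqrt Z},\ \sqrt{X-Z-\frac{|Y|^2}{4Z}}\Big).
$$

With $L=0$, Eqs. (9) and (10) then define a solution of Eq. (5).

Equation (17) has a direct consequence for fits. Consider any admissible model with fixed hadronic input that is linear in $n$ complex constants. Its pairs $(W_\pi,W_K)$ span a real vector space of dimension $m\le n^2$. By Eq. (17), an element of this space vanishes if its first component does. We can therefore choose $m$ physical points at which the values of $W_\pi$ determine the element, and

$$
W_K(s)=\sum_{j=1}^{m}c_j(s)\,W_\pi(s_j) \tag{19}
$$

holds exactly, with coefficients independent of the $n$ constants. The amplitude of Ref. [7] has $n=6$ at fixed $Z_c$ mass and width. Its kaon input is thus redundant in principle, although it helps at finite precision.

The simplest sum rule that needs no model uses four points. Choose $s_1,s_2,s_3<s_K$ in $I$ with distinct values $S_j=e^{2i\delta_j}$. Let $\mu_j$ be the barycentric coordinates of $S(s)$, defined by $\sum\mu_j=1$ and $\sum\mu_jS_j=S(s)$. Explicitly,

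$$
\mu_1=\frac{\cos(\delta_2-\delta_3)-\eta\cos(2\delta-\delta_2-\delta_3)}{2\sin(\delta_1-\delta_2)\,\sin(\delta_1-\delta_3)},
$$

and cyclically. Equation (12) gives $W_\pi+W_K=X+\mathrm{Re}(YS)$ at all four points, and $W_K(s_j)=0$. Subtracting, we find

$$
W_K(s)=\sum_{j=1}^3\mu_j\,W_\pi(s_j)-W_\pi(s)+E, \tag{20}
$$

$$
|E|\le\sum_{j=1}^3|\mu_j|\,\big(|X(s)-X(s_j)|+|Y(s)-Y(s_j)|\big). \tag{21}
$$

The kaon spectrum is the amount by which the pion spectrum falls short of its linear interpolation in the Argand plane. The remainder vanishes for constant $X$ and $Y$, however $Z$ varies.

The phase $\delta$ rises by more than $120^\circ$ between 0.8 GeV and the kaon threshold [18], so the $\delta_j$ can be spaced by $60^\circ$. In that case $\mu_j=\frac13[1+2\eta\cos2(\delta-\delta_j)]$ and $\sum|\mu_j|\le\frac53$. Measurement errors are then only mildly amplified.

To treat the variation of $X$ and $Y$ to all orders, we apply the regularization method of Backus, Gilbert and Miller [19] to Eq. (12). Let $\zeta(s)$ map $U$ conformally onto the unit disk, with $\zeta$ real on $I$ and $\zeta(s_K)=0$. Let $\Theta$ be the real vector of Taylor coefficients of $X$, $\mathrm{Re}\,Y$, $\mathrm{Im}\,Y$ and $Z$ in $\zeta$. Its Euclidean norm is finite after an arbitrarily small shrinking of $U$. We suppose that

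$$
\|\Theta\|\le M,\qquad D_j=\int ds\,R_j(s)\,W_\pi(s)+e_j,\qquad e^TC^{-1}e\le\chi^2 . \tag{22}
$$

Here $D_j$ are the measured bins, $e_j$ their errors, and $C$ is a positive definite covariance matrix. The functions $R_j$ describe binning and resolution, and have compact support in $I$.

With $\vartheta=1-\eta^2$, and primes now denoting evaluation at $s'$, define

$$
\begin{aligned}
\Gamma_{ij}&=\iint ds\,ds'\,R_i(s)R_j(s')\,\frac{1+\mathrm{Re}(SS'^*)+\vartheta\vartheta'}{1-\zeta\zeta'},\\
v_j(s)&=-\vartheta\int ds'\,\frac{R_j(s')\,\vartheta'}{1-\zeta\zeta'},\qquad
\nu=(\Gamma+\tau C)^{-1}v,\qquad \tau=\frac{\chi^2}{M^2}.
\end{aligned}\tag{23}
$$

Then, for every $s>s_K$ in $I$,

$$
\boxed{\;\Big|W_K(s)-\sum_j\nu_jD_j\Big|\le\sqrt2\,\Delta,\qquad \Delta^2=M^2\Big[\frac{\vartheta^2}{1-\zeta^2}-v^T\nu\Big]\;} \tag{24}
$$

To prove this, use Eq. (12) to write $W_K(s)=\phi_0\cdot\Theta$ and $D_j=\phi_j\cdot\Theta+e_j$. Summing geometric series gives

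$$
\phi_i\cdot\phi_j=\Gamma_{ij},\qquad \phi_0\cdot\phi_j=v_j,\qquad \|\phi_0\|^2=\frac{\vartheta^2}{1-\zeta^2}.
$$

The vector $\psi=\phi_0-\sum\nu_j\phi_j$ then obeys

$$
M^2\|\psi\|^2+\chi^2\,\nu^TC\nu=\Delta^2,\qquad \phi_j\cdot\psi=\tau(C\nu)_j,\qquad \phi_0\cdot\psi=\Delta^2/M^2 . \tag{25}
$$

The error in Eq. (24) equals $\psi\cdot\Theta-\nu^Te$. Its modulus is at most $M\|\psi\|+\chi\sqrt{\nu^TC\nu}\le\sqrt2\,\Delta$, as claimed.

The bound is optimal up to the factor $\sqrt2$. By Eq. (25), the two vectors $\pm\tilde\Theta=\pm M^2\psi/\Delta$ both satisfy Eq. (22) with $D=0$, and they give $W_K=\pm\Delta$. No method using only Eqs. (12) and (22) can therefore guarantee an error below $\Delta$. Imposing Eq. (13) as well may reduce the error.

The bound also tends to zero as the data improve. Let the $D_j$ be averages over bins of width $h$ that tile a fixed interval around $s_K$. Suppose that the error condition in Eq. (22) implies $|e_j|\le\varepsilon$. Then

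$$
\Delta\le c\,M^{1-\omega}\big(\varepsilon+M\sqrt{h/s_K}\,\big)^{\omega}, \tag{26}
$$

where $c$ and $0<\omega\le1$ depend only on $S$, $U$, $s$ and that interval.

The proof uses the two-constants theorem [20]. It states that a holomorphic function bounded by $m_1$ in a disk, and by $m_2\le m_1$ on a segment inside it, is bounded on each compact subset by $m_1^{1-\omega}m_2^{\omega}$. The exponent $\omega>0$ depends only on the geometry. Put $\varepsilon'=\varepsilon+M\sqrt{h/s_K}$, and let $c$ denote constants that may change from line to line. Since $\Delta\le cM$, we may assume that $\varepsilon'/M$ is small. The spectrum $W_\pi$ of $\tilde\Theta$ has bin averages of modulus at most $\varepsilon$, and we proceed in four steps.

1. Its functions $X,Y,Z$ are bounded by $cM$ on compact subsets of $U$. For a small fixed $k_0$, the functions $G_\gtrless(\xi)=A_\gtrless(s_K\pm4\xi^2)+\xi B_\gtrless(s_K\pm4\xi^2)$ are therefore holomorphic and bounded by $cM$ for $|\xi|<2k_0$.
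2. Cauchy's estimate shows that $W_\pi$ varies by at most $cM\sqrt{h/s_K}$ over each bin meeting $|k|\le k_0$. Hence $|G_\gtrless|\le c\,\varepsilon'$ on $[0,k_0]$.
3. The two-constants theorem bounds $G_\gtrless$, and thus their even parts $A_\gtrless$, by $cM^{1-\omega_1}\varepsilon'^{\,\omega_1}$ for $|\xi|\le k_0$. By Eqs. (15) and (16), $Z$ obeys a bound of the same form for $k_0/2\le k\le k_0$.
4. A second application, to $Z$ in a disk $|\zeta|<\zeta_0<1$ containing this segment and the point $s$, gives $|Z(s)|\le cM^{1-\omega}\varepsilon'^{\,\omega}$. Since $\Delta=\vartheta Z(s)$ for $\tilde\Theta$, Eq. (26) follows.

Two of the approximations that we share with Ref. [7] can be relaxed. The first is the neglect of $K\bar K$ coupling in higher waves. Let finitely many even waves $J$ obey Eq. (5) and the analogues of (A1) and (A2), with the barrier factor $k^J$ removed from $T_{21}$ and $f_2$. This factor cancels in $g$, so Sec. III applies to each wave. For $w=1$ the waves do not interfere, and

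$$
2\,(A_>-A_<)=\sum_J\frac{1-\eta_J^2}{\eta_J^2}\,W_K^{(J)} . \tag{27}
$$

Every term is non-negative, and the term with spin $J$ is $O(k^{4J+2})$. The right-hand side of Eq. (17) is then an upper bound on the S-wave spectrum. For $Z(s_K)\neq0$ its relative excess is only $O(k^8)$, while the higher waves make up a fraction $O(k^4)$ of the kaon yield.

The second approximation is the equality of the kaon masses. Add the isovector channels, labelled $j\ge3$, and write $T^{-1}=N-i\hat\rho$ and $f=TV$. We take $N$ and $V$ to be holomorphic and isospin conserving, so that $N_{j1}=V_j=0$ for $j\ge3$, and we assume $N_{21}\neq0$. The physical masses enter through $\hat\rho$, with $\hat\rho_{j1}=\rho_1\delta_{j1}$. The first column of $TT^{-1}=1$ reads $T_{j1}(N_{11}-i\rho_1)+T_{j2}N_{21}=\delta_{j1}$, and so

$$
f_j=\frac{V_2}{N_{21}}\,\delta_{j1}+\Big[V_1-\frac{V_2}{N_{21}}\,(N_{11}-i\rho_1)\Big]T_{j1}. \tag{28}
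$$

This has the form of Eq. (10). Equations (12) and (24) therefore remain valid, with $S$ containing both kaon cusps and $W_K$ summed over the inelastic channels. Each such channel $n$ has the spectrum $|S_{n1}|^2Z$, where $S_{n1}$ is its S-matrix element from $\pi\pi$.

Some limitations remain. Like Refs. [7–10], we neglect further isoscalar channels such as $4\pi$ and $\eta\eta$. Equation (17) involves an analytic continuation, so measured data should be treated with Eq. (20) or (24). These require a bound on the variation of $X$ and $Y$, or a value of $M$, which unitarity does not supply. They also require $\delta$ and $\eta$, whose uncertainties must be propagated. The exponent in Eq. (26) may be small far from threshold, and we have not evaluated the precision attainable with present BESIII statistics.

## V. Summary

We have shown that the $\pi\pi$ and S-wave $K\bar K$ spectra in $e^+e^-\to J/\psi\,\pi\pi\,(K\bar K)$ are described exactly by the $\pi\pi$ S-matrix element and three functions that are regular at the kaon threshold. The mismatch between the regular parts of the pion spectrum on the two sides of that threshold gives the kaon spectrum.

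The prediction of Ref. [7] is thereby replaced by an identity. It fixes the normalization as well as the shape, and it does not depend on the helicity structure, the exchanged states, the subtractions or the high-energy continuation of the Omnès matrix. For binned data we obtained an explicit estimator whose error bound converges and is optimal up to $\sqrt2$ for the stated input.

The derivation uses no special property of the $J/\psi$. Under the same assumptions it applies to $e^+e^-\to\Upsilon(1S)\,\pi\pi\,(K\bar K)$, $J/\psi\to\phi\,\pi\pi\,(K\bar K)$ and $B_s\to J/\psi\,\pi\pi\,(K\bar K)$.
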